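\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\MCN}{\textsf{Minimum Crossing Number}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\load}{\operatorname{load}}
\renewcommand{\phi}{\varphi}

\title{A Simple Algorithm for the Graph Crossing Number Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \MCN{} problem asks for a drawing of an $n$-vertex graph in the plane with as few edge crossings as possible. Chuzhoy proved that a drawing with $O(\opt^{10}\cdot\poly(d\cdot\log n))$ crossings can be found in randomized polynomial time, where $\opt$ is the optimum and $d$ is the maximum degree.

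We give a short proof of a stronger statement: a drawing with $O(\opt^4\cdot\log^7 n)$ crossings can be found in deterministic polynomial time, whatever the degrees. The algorithm chooses a spanning tree, approximately solves one system of two-variable parity equations, and reads a drawing off the solution. It uses only two outside results, neither of which concerns drawings: low-stretch spanning trees, and the logarithmic approximation for such systems of equations.
\end{abstract}

\section{Introduction}

In a \emph{drawing} of a graph $G$, the vertices are distinct points of the plane, and each edge is a simple curve that joins its endpoints and avoids all other vertices. A \emph{crossing} is a common interior point of two edges; three edges may not share such a point. The \MCN{} problem is to find a drawing with the least number of crossings. We write $\opt$ for this number, $n$ for the number of vertices, and $d$ for the maximum degree.

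The problem is NP-hard~\cite{GJ83} and APX-hard~\cite{Cab13}. The early approximation algorithms were based on balanced cuts, and produce $O((n+\opt)\cdot\poly(d\cdot\log n))$ crossings~\cite{LR99,EGS02,CMS11}. Chuzhoy~\cite{Chu11} was the first to remove the additive term $n$, with a randomized algorithm that produces $O(\opt^{10}\cdot\poly(d\cdot\log n))$ crossings. Her proof is long. It combines well-linked decompositions, the replacement of planar pieces by grids, and a recursion on rigid skeletons, in order to find a small set of edges whose removal leaves a planar graph. A theorem of Chuzhoy, Makarychev and Sidiropoulos~\cite{CMS11} then puts these edges back.

Chekuri and Sidiropoulos~\cite{CS13} found a simpler route, through flat grid minors and embeddings into surfaces, but with $\opt^{30}$ in place of $\opt^{10}$. Kawarabayashi and Sidiropoulos~\cite{KS17,KS19} developed the grid-minor approach much further; together with~\cite{CMS11}, their work gives $O(\opt^2\cdot\poly(d\cdot\log n))$ crossings. Chuzhoy, Mahabadi and Tan~\cite{CMT20} built on it to bring the exponent below $2$, and Chuzhoy and Tan~\cite{CT22} obtained an $n^{o(1)}\poly(d)$-approximation. All these algorithms rest on a substantial structural analysis of nearly planar graphs. Our aim is to prove Chuzhoy's theorem without one.

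\medskip\noindent{\bf Our results and techniques.}
We prove the following.

\begin{theorem}\label{thm:main}
There is an efficient deterministic algorithm that draws any $n$-vertex graph with $O(\opt^4\cdot\log^7 n)$ crossings.
\end{theorem}

Since $\opt$ is an integer, this contains the main theorem of~\cite{Chu11}. For low-degree graphs the later results above have a better dependence on $\opt$. On the other hand, we know of no earlier efficient algorithm with a guarantee $\poly(\opt\cdot\log n)$ that is independent of $d$. The $O(n^{9/10}\cdot\poly(d\cdot\log n))$-approximation of~\cite{Chu11} is also recovered, with a smaller exponent.

\begin{corollary}\label{cor:approx}
\MCN{} has an efficient $O(n^{3/4}\cdot\poly(d\cdot\log n))$-approximation algorithm.
\end{corollary}

Theorem~\ref{thm:main} comes from the next statement. Call a drawing \emph{confined to} an edge set $E^*$ if every crossing is between two edges of $E^*$, and no two edges cross more than once. Such a drawing has at most $|E^*|^2$ crossings.

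\begin{theorem}\label{thm:technical}
There is an efficient deterministic algorithm that, given an $n$-vertex graph $G$, computes a set $E^*$ of $O(\opt^2\cdot\log^4 n)$ edges and a drawing of $G$ confined to $E^*$.
\end{theorem}

In particular $G\setminus E^*$ is planar, so this also contains the main technical result of~\cite{Chu11}, which finds a planarizing set of size $O(\opt^5\cdot\poly(d\cdot\log n))$.

The proof has three ingredients. The first is a spanning tree $T$ in which only $\opt\cdot\poly\log n$ fundamental cycles contain an edge that is crossed in the optimal drawing. It is obtained by averaging over the low-congestion trees of R\"acke~\cite{Rac08}, in the spanning-tree form of Andersen and Feige~\cite{AF09}. The second is a system of equations, which say that the two ends of each non-tree edge lie on the same side of the fundamental cycle of each other non-tree edge. Every equation has two $\pm1$ variables, and the optimal drawing violates few of them, so we can efficiently find a solution that violates few. The third is a rounding argument that turns any solution into a drawing, in which only edges that appear in violated equations are crossed.

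Several of these ideas have a history. Using low-congestion routing to avoid the crossed edges of an unknown optimal drawing is central to~\cite{Chu11}. Expressing planarity by parity conditions goes back to the Hanani--Tutte theorem~\cite{Tut70} and the left-right criterion~\cite{FR85}. Our variables are those of Archdeacon and \v{S}ir\'a\v{n}~\cite{AS98}, who characterize planarity by a signed graph on the $K_{1,3}$-subgraphs. A connection between flipping the vertices of binary trees and Min UnCut is known from tanglegram drawing~\cite{BBB12}. Our rounding step is an analogue of the redrawing theorems of Pach and T\'oth~\cite{PT00} and of Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{PSS10}, and it uses the classical device of splitting a graph along a cycle. We do not rely on any of these results. Our contribution is to combine low-congestion trees with such equations, and to give a direct rounding argument that works for all degrees.

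\medskip\noindent{\bf Organization.}
Section~\ref{sec:prelims} fixes notation and states the two results that we import. Section~\ref{sec:overview} sets up the equations and outlines the algorithm, and Section~\ref{sec:trees} constructs the trees. Section~\ref{sec:alg} derives the results above from a theorem about a single tree, which is proved in Section~\ref{sec:iteration}. Section~\ref{sec:conclusions} concludes.

\section{Preliminaries and Notation}\label{sec:prelims}

\noindent{\bf General Notation.}
Graphs are simple, curves are polygonal, and ``efficient'' means polynomial time. An edge is \emph{bad} in a drawing if it takes part in a crossing. Given a spanning tree $T$ of $G$, the edges outside $T$ are called \emph{chords}. For a chord $e$, let $P_e$ be the path of $T$ between its endpoints, and let $C_e=P_e+e$ be its \emph{fundamental cycle}. For any edge $g$ of $G$, let $\load_T(g)$ be the number of fundamental cycles that contain $g$.

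We import two results. Both algorithms are deterministic.

\begin{theorem}[Abraham--Neiman~\cite{AN19}]\label{thm:stretch}
Given a connected unweighted graph with $m$ edges, one can efficiently find a spanning tree whose fundamental cycles have total length $O(m\log m\log\log m)$.
\end{theorem}

The earlier construction of~\cite{EEST08} would serve as well, at the cost of more logarithmic factors. The problem in the next theorem is known as 2CNF$\equiv$ deletion, and is a form of Min UnCut.

\begin{theorem}[Garg--Vazirani--Yannakakis~\cite{GVY96}]\label{thm:uncut}
Given a list of equations of the form $\xi=\xi'$ or $\xi=-\xi'$, possibly with repetitions, on at most $N$ variables with values in $\{+1,-1\}$, one can efficiently find an assignment that violates at most $O(\log N)$ times the minimum possible number of equations.
\end{theorem}

\subsection{Chorded Trees and Layouts}

\begin{definition}
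A \emph{chorded tree} is a pair $(H,T)$, where $H$ is a $2$-connected graph, $T$ is a spanning tree of $H$, and the chords form a perfect matching on the leaves of $T$.
\end{definition}

For three distinct leaves $a,b,c$, the paths of $T$ between them have exactly one common vertex $v$. The first edges $x,y,z$ on the paths from $v$ to $a,b,c$, respectively, are distinct. We call $(x,y,z)$ the \emph{claw of} $(a,b,c)$. More generally, a \emph{claw} is any ordered triple of distinct edges of $T$ with a common endpoint. If $x$ is a tree edge at $v$, we say that a leaf lies \emph{beyond} $x$ if the path from $v$ to it starts with $x$. There is at least one such leaf.

A \emph{layout} is a crossing-free drawing of $T$ in a closed disc, in which the leaves, and nothing else, lie on the boundary circle. Any choice of clockwise orders of the edges around the vertices of $T$ is realized by a layout, which can be constructed efficiently. Two chords \emph{alternate} in a layout if their endpoints alternate around the circle.

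\begin{observation}\label{obs:layout}
In every layout the following hold.
\begin{enumerate}
\item Leaves $a,b,c$ appear clockwise on the circle iff the edges of their claw appear clockwise around their common endpoint.
\item Suppose that the path from leaf $a$ to leaf $b$ exits each inner vertex along the clockwise successor of the edge on which it entered. Then $a$ and $b$ are consecutive leaves on the circle.
\end{enumerate}
\end{observation}

\begin{proof}
The three paths from the common endpoint to $a,b,c$ cut the disc into three sectors, which gives the first part. In the second part, it follows that $a,b,c$ appear clockwise for every other leaf $c$.
\end{proof}

\section{High Level Algorithm Overview}\label{sec:overview}

Fix a chorded tree. We would like a layout in which few pairs of chords alternate, since the chords can then be drawn outside the disc with few crossings. A layout tells us, for every claw, whether it is clockwise. We relax this by allowing different claws to be decided independently.

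\begin{definition}
An \emph{orientation} $\sigma$ assigns a value $\sigma(x,y,z)\in\{+1,-1\}$ to every claw, so that exchanging any two arguments changes the sign. For distinct leaves $a,b,c$, we write $\sigma(a,b,c)$ for the value on their claw.
\end{definition}

One may think of $\sigma(a,b,c)$ as the side of the $a$--$b$ path on which $c$ is meant to lie.

\begin{definition}
For every ordered pair of distinct chords $e=ab$ and $f=cd$, the \emph{constraint} $[e,f]$ is the equation
\[
\sigma(a,b,c)=\sigma(a,b,d).
\]
(It does not depend on how the endpoints of either chord are named.) A chord $e$ is \emph{clean} for $\sigma$ if both $[e,f]$ and $[f,e]$ hold for every chord $f\neq e$.
\end{definition}

The algorithm tries each tree from a list of $|E(G)|$ spanning trees. For each tree, it uses Theorem~\ref{thm:uncut} to find an orientation that violates few constraints, and so has few chords that are not clean. At a vertex of degree $4$ or more, this orientation need not come from any cyclic order of the edges. We show that there is nevertheless a layout in which the clean chords alternate with nothing. The remaining chords form the set $E^*$.

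\section{Tree Selection Step}\label{sec:trees}

The following lemma is due to R\"acke~\cite{Rac08} and Andersen and Feige~\cite{AF09}. We include the multiplicative-weights proof.

\begin{lemma}\label{lem:trees}
Given a connected graph $G$ with $n$ vertices and $m$ edges, one can efficiently find spanning trees $T_1,\ldots,T_m$, such that $\frac1m\sum_{i=1}^m\load_{T_i}(g)=O(\log n\log\log n)$ for every edge $g$.
\end{lemma}

\begin{proof}
Choose $\alpha=O(\log n\log\log n)$ so that Theorem~\ref{thm:stretch} gives total length at most $2m\alpha$ on all graphs with at most $2m$ edges. We maintain edge weights $w(g)$, initially $1$, and denote their sum by $W$.

In round $i$, replace each edge $g$ by a path of $\ell(g)=\lceil m\cdot w(g)/W\rceil$ edges. The resulting graph has at most $2m$ edges, and we apply Theorem~\ref{thm:stretch} to it. The tree we get misses at most one edge of each path. The edges of $G$ whose paths it contains entirely form a spanning tree $T_i$ of $G$, and the two trees have the same fundamental cycles up to subdivision. So $\sum_g\ell(g)\load_{T_i}(g)\le 2m\alpha$, and hence
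\[
\sum_g w(g)\load_{T_i}(g)\le 2\alpha W.
\]
Now multiply each $w(g)$ by $1+\load_{T_i}(g)/m$. This multiplies $W$ by at most $1+2\alpha/m$.

After $m$ rounds, $W\le m\cdot\exp(2\alpha)$. Since loads are at most $m$, and $1+t\ge 2^t$ for $t\in[0,1]$, the final weights satisfy $\log_2 w(g)\ge\frac1m\sum_i\load_{T_i}(g)$. This average is therefore at most $\log_2 m+3\alpha$. All weights are rationals with $O(m\log m)$ bits, so the procedure is efficient.
\end{proof}

\section{The Algorithm}\label{sec:alg}

The algorithm performs one iteration for each tree. An iteration has the following guarantee.

\begin{theorem}\label{thm:iteration}
There is an efficient deterministic algorithm that, given a $2$-connected $n$-vertex graph $G$ and a spanning tree $T$, computes an edge set $E^*$ and a drawing of $G$ confined to $E^*$. If $G$ has a drawing $\phi$ in which at most $D$ fundamental cycles of $T$ contain a bad edge, then $|E^*|=O(D^2\log n)$.
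\end{theorem}

We prove it in the next section, after deducing our results from it.

\begin{proof}[Proof of Theorems~\ref{thm:technical} and~\ref{thm:main}]
Suppose first that $G$ is $2$-connected. Apply Theorem~\ref{thm:iteration} to each tree from Lemma~\ref{lem:trees}, and return the result with the smallest $E^*$. For the analysis, let $\phi$ be an optimal drawing, and let $B$ be its set of bad edges, so that $|B|\le 2\,\opt$. At most $D_i=\sum_{g\in B}\load_{T_i}(g)$ fundamental cycles of $T_i$ contain a bad edge. By Lemma~\ref{lem:trees}, the average of the numbers $D_i$ is $O(\opt\cdot\log n\log\log n)$. Some $D_i$ is at most the average, and so
\[
|E^*|=O\left(\opt^2\log^3 n\,(\log\log n)^2\right).
\]

In general, run this algorithm on every $2$-connected block of $G$, and take the union of the sets $E^*$; the other blocks are single edges or vertices. The blocks are edge-disjoint, so their crossing numbers sum to at most $\opt$, and the same bound holds. Their drawings can be combined with no new crossings. Indeed, add the blocks one at a time, so that each shares at most one vertex $v$ with its predecessors. Invert the drawing of the new block to put $v$ on its outer face, and shrink it into a face at $v$ of the current drawing (into any face, if no vertex is shared).

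This proves Theorem~\ref{thm:technical}. The drawing has at most $|E^*|^2=O(\opt^4\log^6 n\,(\log\log n)^4)$ crossings, which proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
The algorithm of~\cite{EGS02}, as extended to all degrees in~\cite{CMS11}, efficiently finds a drawing with $O((n+\opt)\cdot\poly(d\cdot\log n))$ crossings. Return the better of this drawing and ours. Ours achieves the stated ratio when $\opt\le n^{1/4}$, and theirs does otherwise.
\end{proof}

\section{Iteration Execution}\label{sec:iteration}

We now prove Theorem~\ref{thm:iteration}. Subdivide every chord of $G$ into three edges, add the two outer ones to $T$, and call the resulting graph $H$. All edges at an original vertex are now tree edges, so the leaves of the enlarged tree, still denoted by $T$, are exactly the new vertices. Thus $(H,T)$ is a chorded tree. Its fundamental cycles are subdivisions of the original ones, and we regard $\phi$ as a drawing of $H$.

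\subsection{Step 1: Computing an Orientation}

\begin{lemma}\label{lem:orientation}
Some orientation violates at most $D^2$ constraints.
\end{lemma}

\begin{proof}
Let $\sigma(x,y,z)=+1$ iff $x,y,z$ appear clockwise around their common endpoint in $\phi$. Consider the layout of $T$ that has the same clockwise order as $\phi$ at every vertex. By Observation~\ref{obs:layout}(1), the constraint $[e,f]$ holds iff $e$ and $f$ do not alternate in this layout. So for this $\sigma$, the constraints $[e,f]$ and $[f,e]$ are equivalent.

Let $e=ab$ be a chord such that $C_e$ has no bad edge. Then $\phi$ draws $C_e$ as a simple closed curve $\gamma$ that no edge crosses. Direct $\gamma$ so that it runs along $P_e$ from $a$ to $b$. For any other leaf $c$, the value $\sigma(a,b,c)$ says whether the tree path from $P_e$ to $c$ departs to the left or to the right of $\gamma$. This path never meets $\gamma$ again, so the value says on which side of $\gamma$ the leaf $c$ lies. Any other chord $f$ is disjoint from $\gamma$, so its endpoints lie on the same side. Hence $[e,f]$ holds, and so does $[f,e]$.

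Therefore, in every violated constraint, both chords are among the at most $D$ whose fundamental cycles contain a bad edge.
\end{proof}

An orientation is specified by one $\pm1$ variable for each unordered claw, and there are at most $n^4$ of these. Each constraint either holds identically, or has the form $\xi=\pm\xi'$ for two such variables. By Theorem~\ref{thm:uncut} and Lemma~\ref{lem:orientation}, we can efficiently find an orientation that violates $O(D^2\log n)$ constraints. Each violated constraint involves two chords, so only $O(D^2\log n)$ chords are not clean for it.

\subsection{Step 2: Layout Construction}

Given an orientation $\sigma$, call a chord $ab$ \emph{one-sided} if $\sigma(a,b,c)$ has the same value for all leaves $c\notin\{a,b\}$. We only need part (i) of the next lemma; part (ii) is there for the induction.

\begin{lemma}\label{lem:layout}
Given any chorded tree $(H,T)$ and any orientation $\sigma$, one can efficiently find a layout in which
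\begin{enumerate}
\item[(i)] no clean chord alternates with another chord, and
\item[(ii)] the endpoints of every clean one-sided chord are consecutive leaves on the circle.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number $q$ of chords. The first case includes the base $q=1$.

\medskip\noindent{\bf Case 1: every clean chord is one-sided.}
Name the endpoints of each clean chord $e=ab$ so that $\sigma(a,b,c)=+1$ for all other leaves $c$, and direct $P_e$ from $a$ to $b$. Fix a non-leaf vertex $v$ of $T$. For edges $x,y$ at $v$, write $x\to y$ if one of these directed paths enters $v$ along $x$ and exits along $y$. Since some leaf lies beyond each edge at $v$,
\begin{equation}\label{eq:arrow}
x\to y\quad\text{implies}\quad\sigma(x,y,z)=+1\ \text{ for every edge $z\notin\{x,y\}$ at $v$.}
\end{equation}
We claim that the edges at $v$ have a cyclic order in which $y$ immediately follows $x$ whenever $x\to y$.

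If $x\to y$ and $x\to y'$ with $y\neq y'$, then~\eqref{eq:arrow} gives $\sigma(x,y,y')=\sigma(x,y',y)$, which is impossible. Likewise, $x\to y$ and $x'\to y$ with $x\ne x'$ would give $\sigma(x,y,x')=\sigma(x',y,x)$. So the arrows partition the edges at $v$ into directed paths and directed cycles. If there is no cycle, concatenating the paths gives the required order. It remains to show that any cycle $x_1\to x_2\to\cdots\to x_r\to x_1$, with $r\ge 2$, contains all edges at $v$.

Suppose that it does not. As $H-v$ is connected, there is a chord $f=cd$ with $c$ beyond an edge $z$ outside the cycle, and $d$ beyond an edge of the cycle, say $x_1$. For $2\le i<r$, let $e$ be a clean chord that gives the arrow $x_i\to x_{i+1}$. Its endpoints lie beyond $x_i$ and $x_{i+1}$, so $e\neq f$, and the constraint $[f,e]$ reads $\sigma(z,x_1,x_i)=\sigma(z,x_1,x_{i+1})$. These constraints hold because the chords $e$ are clean. Together they give
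\[
\sigma(z,x_1,x_2)=\sigma(z,x_1,x_r).
\]
But by~\eqref{eq:arrow}, the left side equals $\sigma(x_1,x_2,z)=+1$, and the right side equals $-\sigma(x_r,x_1,z)=-1$. This contradiction proves the claim.

Take the layout that has these cyclic orders as its clockwise orders. By Observation~\ref{obs:layout}(2), the endpoints of every clean chord are consecutive on the circle. This gives both (i) and (ii).

\medskip\noindent{\bf Case 2: some clean chord $e=ab$ is not one-sided.}
Call the components of $T-V(P_e)$ \emph{branches}. Each branch is attached by one tree edge to an inner vertex of $P_e$, and contains a leaf of $T$. The value $\sigma(a,b,c)$ is the same for all leaves $c$ of $T$ in a branch, and we call it the \emph{sign} of the branch. Both signs occur. Since all constraints $[e,f]$ hold, no chord joins branches of opposite signs.

Let $(H^+,T^+)$ be obtained from $(H,T)$ by deleting the negative branches, and $(H^-,T^-)$ by deleting the positive ones. The leaves of $T^+$ are $a$, $b$, and the leaves of $T$ in positive branches, and the chords of $H^+$ match them perfectly. Moreover, $H^+$ is $2$-connected. To see this, delete any vertex $v$ from it. The graph $C_e-v$ is connected. Every remaining vertex of a positive branch has a path to $C_e-v$ in $H-v$, and this path stays in positive branches until it first meets $C_e$. So $(H^+,T^+)$ is a chorded tree with fewer than $q$ chords, and the same is true of $(H^-,T^-)$.

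Restrict $\sigma$ to each of the two trees. Its values on triples of surviving leaves do not change. So clean chords remain clean, one-sided chords remain one-sided, and $e$ becomes one-sided in both. By induction we obtain layouts of $T^+$ and $T^-$, and in both of them $a$ and $b$ are consecutive. In each layout, $P_e$ cuts the disc into two parts, one of which has no leaves other than $a,b$, and hence contains no branch. Discard the two empty parts, and glue the other two along $P_e$, reflecting one of them if necessary.

The result is a layout of $T$, in which $a$ and $b$ divide the circle into two arcs. One arc carries the leaves of the positive branches, and the other carries those of the negative branches, each in their previous order up to reversal. Thus $e$ alternates with no chord, chords on different arcs do not alternate, and chords on the same arc alternate only if they did before. This gives (i). A clean one-sided chord differs from $e$, so its endpoints lie on one arc and remain consecutive. This gives (ii).

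\medskip\noindent{\bf Running time.}
In Case 2, the two instances have $q^+,q^-\ge2$ chords, where $(q^+-1)+(q^--1)=q-1$. So the recursion makes fewer than $2q$ calls in total, each of which takes polynomial time.
\end{proof}

\subsection{Step 3: Producing the Drawing}

Apply Lemma~\ref{lem:layout} to the orientation from Step 1. On the sphere, the complement of the layout's disc is a second disc. View it as a convex polygon whose corners are the leaves, in general position, and draw each chord in it as a straight segment. The edges of $T$ are not crossed. Two chords cross once if they alternate, and are disjoint otherwise. By part (i) of the lemma, no clean chord is crossed.

Suppressing the subdivision vertices and projecting to the plane gives a drawing of $G$. It is confined to the set $E^*$ of edges whose chords are not clean, and $|E^*|=O(D^2\log n)$ by Step 1. This completes the proof of Theorem~\ref{thm:iteration}.\qed

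\section{Conclusions}\label{sec:conclusions}

We have shown that one spanning tree from a short list, together with one system of parity equations, suffices to draw any graph with $O(\opt^4\log^7 n)$ crossings. The exponent $4$ comes from squaring twice: in Lemma~\ref{lem:orientation}, and when we let all chords that are not clean cross each other. The second squaring is unnecessary when $d\le 3$. In that case every orientation comes from a layout, whose alternating pairs are exactly the pairs with violated constraints, and so Steps 1 and 3 alone give $O(\opt^2\log^4 n)$ crossings. It would be interesting to know whether the same bound can be reached for all degrees.

\begin{thebibliography}{EEST08}

\bibitem[AF09]{AF09} R.~Andersen and U.~Feige. Interchanging distance and capacity in probabilistic mappings. arXiv:0907.3631, 2009.

\bibitem[AN19]{AN19} I.~Abraham and O.~Neiman. Using petal-decompositions to build a low stretch spanning tree. \emph{SIAM J. Comput.}, 48(2):227--248, 2019.

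\bibitem[A\v{S}98]{AS98} D.~Archdeacon and J.~\v{S}ir\'a\v{n}. Characterizing planarity using theta graphs. \emph{J. Graph Theory}, 27, 1998.

\bibitem[BBB+12]{BBB12} K.~Buchin, M.~Buchin, J.~Byrka, M.~N\"ollenburg, Y.~Okamoto, R.~I.~Silveira, and A.~Wolff. Drawing (complete) binary tanglegrams: hardness, approximation, fixed-parameter tractability. \emph{Algorithmica}, 62:309--332, 2012.

\bibitem[Cab13]{Cab13} S.~Cabello. Hardness of approximation for crossing number. \emph{Discrete Comput. Geom.}, 49, 2013.

\bibitem[Chu11]{Chu11} J.~Chuzhoy. An algorithm for the graph crossing number problem. In \emph{STOC}, 2011. arXiv:1012.0255.

\bibitem[CMS11]{CMS11} J.~Chuzhoy, Y.~Makarychev, and A.~Sidiropoulos. On graph crossing number and edge planarization. In \emph{SODA}, 2011. arXiv:1010.3976.

\bibitem[CMT20]{CMT20} J.~Chuzhoy, S.~Mahabadi, and Z.~Tan. Towards better approximation of graph crossing number. In \emph{FOCS}, 2020. arXiv:2011.06545.

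\bibitem[CS13]{CS13} C.~Chekuri and A.~Sidiropoulos. Approximation algorithms for Euler genus and related problems. In \emph{FOCS}, 2013. arXiv:1304.2416.

\bibitem[CT22]{CT22} J.~Chuzhoy and Z.~Tan. A subpolynomial approximation algorithm for graph crossing number in low-degree graphs. In \emph{STOC}, 2022. arXiv:2202.06827.

\bibitem[EEST08]{EEST08} M.~Elkin, Y.~Emek, D.~A.~Spielman, and S.-H.~Teng. Lower-stretch spanning trees. \emph{SIAM J. Comput.}, 38(2), 2008. arXiv:cs/0411064.

\bibitem[EGS02]{EGS02} G.~Even, S.~Guha, and B.~Schieber. Improved approximations of crossings in graph drawings and VLSI layout areas. \emph{SIAM J. Comput.}, 32(1), 2002.

\bibitem[FR85]{FR85} H.~de~Fraysseix and P.~Rosenstiehl. A characterization of planar graphs by Tr\'emaux orders. \emph{Combinatorica}, 5, 1985.

\bibitem[GJ83]{GJ83} M.~R.~Garey and D.~S.~Johnson. Crossing number is NP-complete. \emph{SIAM J. Algebraic Discrete Methods}, 4, 1983.

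\bibitem[GVY96]{GVY96} N.~Garg, V.~V.~Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25(2):235--251, 1996.

\bibitem[KS17]{KS17} K.~Kawarabayashi and A.~Sidiropoulos. Polylogarithmic approximation for minimum planarization (almost). In \emph{FOCS}, 2017. arXiv:1708.04723.

\bibitem[KS19]{KS19} K.~Kawarabayashi and A.~Sidiropoulos. Polylogarithmic approximation for Euler genus on bounded degree graphs. In \emph{STOC}, 2019.

\bibitem[LR99]{LR99} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 46(6), 1999.

\bibitem[PS\v{S}10]{PSS10} M.~J.~Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}. Removing independently even crossings. \emph{SIAM J. Discrete Math.}, 24(2), 2010.

\bibitem[PT00]{PT00} J.~Pach and G.~T\'oth. Which crossing number is it anyway? \emph{J. Combin. Theory Ser. B}, 80, 2000.

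\bibitem[R\"ac08]{Rac08} H.~R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. In \emph{STOC}, 2008.

\bibitem[Tut70]{Tut70} W.~T.~Tutte. Toward a theory of crossing numbers. \emph{J. Combin. Theory}, 8, 1970.

\end{thebibliography}

\end{document}
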